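\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\SheafHom}{{\mathcal H}om}
\newcommand{\SheafExt}{{\mathcal E}xt}

\begin{document}
\title[Stability of Markman's sheaf]
{A short proof of the stability of Markman's sheaf on the square of the Hilbert scheme of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

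\begin{abstract}
For a $K3$ surface $S$, the groups $\Ext^1(I_{Z_1},I_{Z_2})$ give rise to a sheaf $E$ of rank $2n-2$ on $S^{[n]}\times S^{[n]}$. We give a short proof of Markman's theorem that $E$ is slope-stable, with no condition on the Picard rank. The proof rests on Hartogs' theorem and the irreducibility of the standard representation of the symmetric group. It uses neither deformations of $S$ nor the structure of $E$ along the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq 2$ and a $K3$ surface $S$, projective or not. Write $X:=S^{[n]}$ for the Douady space of $n$ points on $S$, and let $p_1,p_2$ be the projections from $M:=X\times X$ to $X$. The two factors give two universal subschemes $\Z_1,\Z_2\subset S\times M$, with ideal sheaves $\U_1,\U_2$. Let $\pi:S\times M\rightarrow M$ be the projection and set
\[
E:=\SheafExt^1_\pi(\U_1,\U_2).
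\]
This sheaf is torsion free of rank $2n-2$ (Proposition \ref{prop-sequence}). For a class $\omega$ on $X$ put $\omega\boxplus\omega:=p_1^*\omega+p_2^*\omega$. Our purpose is to give a direct proof of the following theorem.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item\label{item-every}
If $S$ contains no curves, in particular if $\Pic(S)$ is trivial, then $E$ is slope-stable for all K\"ahler classes on $M$.
\item\label{item-some}
For arbitrary $S$, there is a K\"ahler class $\omega$ on $X$ for which $E$ is $\omega\boxplus\omega$-slope-stable.
\end{enumerate}
\end{thm}

This contains Markman's result \cite[Theorem 1.1]{stability}, in which $\Pic(S)$ is trivial in part (\ref{item-every}) and of rank at most $19$ in part (\ref{item-some}). The proof is given in Sections \ref{sec-theorem} and \ref{sec-proposition}, and its idea is as follows. Away from codimension two, $E$ is an extension of two bundles of rank $n-1$. Once the points are distinct and ordered, both bundles become trivial, and their fibers are irreducible representations of the symmetric group $\fS_n$. The Pl\"ucker coordinates of a subsheaf of either bundle are sections of a line bundle on $S^{2n}$. If they are constant, then the subsheaf has full rank. Otherwise they produce a curve on $S$, which makes the degree of the subsheaf negative for a suitable $\omega$.

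Markman first obtained stability for a twisted analogue of $E$, from the order of its Brauer class \cite{BB}. For $E$ itself he gave two proofs. Both blow up the diagonal of $M$ and identify the vector bundle that $E$ induces on the exceptional divisor. Both need the stability of that bundle on the $\PP^{2n-1}$ fibers, as well as the holonomy of Ricci-flat metrics. The first proof \cite{stability} passes from (\ref{item-every}) to (\ref{item-some}) by the Global Torelli Theorem and Verbitsky's theorem on the density of monodromy orbits, whose statement was later amended \cite{erratum}. The second \cite{naturality} uses an asymptotic Grothendieck--Riemann--Roch computation instead. It yields $\omega\boxplus\omega$-stability for \emph{every} $\omega$, a refinement which we do not reprove. None of these tools is used below.

Several ingredients of our proof are borrowed. The exact sequence (\ref{eq-sequence}), which we rederive, is \cite[Prop. 3.2]{stability}, and its failure to be right exact plays the same role there as here. The irreducibility of the standard representation is applied in \cite[Sec. 5]{stability} to sheaves on $\PP(T^*S^n)$. The study of tautological bundles through invariant subsheaves on a cartesian power is due to Mistretta \cite{mistretta} and Stapleton \cite{stapleton}. It was extended to related bundles in \cite{RZ}, and the stability of the bundle $A$ below is noted in \cite{KRZ}. Stapleton also perturbs a polarization pulled back from the symmetric product, and O'Grady \cite[Sec. 2]{ogrady} treats such perturbations by measuring slopes with the Beauville--Bogomolov form. Our contribution is to apply the symmetric group argument directly to the outer terms of (\ref{eq-sequence}). This controls all subsheaves of $E$, on every $K3$ surface at once.

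\section{K\"ahler classes}
\label{sec-kahler}

We recall the description of $H^2(X,\ZZ)$ from \cite[Sec. 6, 8, 9]{beauville}. The manifold $X$ is compact, K\"ahler and simply connected. For $\alpha\in H^2(S,\RR)$, the class $\alpha\boxplus\cdots\boxplus\alpha$ on $S^n$ descends to the symmetric product $S^{(n)}$. Let $\theta(\alpha)$ be its pullback to $X$. There is a decomposition of Hodge structures
\begin{equation}\label{eq-H2}
H^2(X,\ZZ)=\theta\left(H^2(S,\ZZ)\right)\oplus\ZZ\delta,
\end{equation}
where $2\delta$ is the class of the divisor $D$ of non-reduced subschemes. The summands are orthogonal for the Beauville--Bogomolov form $q$, and $q(\theta(\alpha),\theta(\beta))=\alpha\cdot\beta$. K\"ahler classes $\omega$ satisfy $q(\omega,\omega)>0$, and Fujiki's relation \cite{fujiki} gives a constant $c>0$ with
\begin{equation}\label{eq-fujiki}
\int_X\gamma\,\omega^{2n-1}=c\,q(\omega,\omega)^{n-1}q(\omega,\gamma)
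\qquad\text{for all }\gamma\in H^2(X,\RR).
\end{equation}

The next lemma is standard. The argument for its first part is that of Varouchas \cite{varouchas}.

\begin{lem}\label{lem-kahler}
Let $\alpha$ and $\kappa$ be K\"ahler classes on $S$ and $X$ respectively.
\begin{enumerate}
\item\label{item-nef}
The class $\kappa+t\theta(\alpha)$ is K\"ahler for all $t\geq 0$.
\item\label{item-gap}
There is an $\epsilon>0$ such that $\alpha\cdot C\geq\epsilon$ for every non-zero effective divisor $C$ on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-nef}) Fix a K\"ahler form in $\alpha$. It has a potential $u$ near any given finite subset of $S$. The functions $u(x_1)+\dots+u(x_n)$ descend to continuous local potentials on $S^{(n)}$ for the class induced by $\alpha$. Their pullbacks to $X$ are continuous, and they are plurisubharmonic off $D$, hence everywhere. So $\kappa+t\theta(\alpha)$ contains a current with continuous strictly plurisubharmonic local potentials. Any such class is K\"ahler, by Richberg's smoothing theorem \cite{richberg,varouchas}.

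(\ref{item-gap}) An irreducible curve $C$ satisfies $C^2\geq -2$ and $\alpha\cdot C>0$. By the Hodge Index Theorem, the inequalities $x^2\geq -2$ and $0\leq\alpha\cdot x\leq 1$ define a compact subset of $H^{1,1}(S,\RR)$. This subset contains only finitely many integral classes.
\end{proof}

\section{Two tautological bundles}
\label{sec-sequence}

Let $\cO^{[n]}$ be the bundle of algebras on $X$ with fiber $H^0(\cO_Z)$ at $Z$, and let $A:=\cO^{[n]}/\cO_X$. This is a vector bundle of rank $n-1$. The discriminant of the trace form is a section of $(\det\cO^{[n]})^{-2}$ with divisor $D$, so $c_1(A)=-\delta$.

Let $U\subset M$ be the open set of pairs of reduced subschemes, and let $\I\subset M$ be the locus of pairs which intersect. Then $\I$ has codimension two. This is clear over $U$, and $\I$ contains no component of $M\setminus U$, because it contains no fiber of $p_1$ or $p_2$.

\begin{prop}\label{prop-sequence}
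\begin{enumerate}
\item\label{item-sequence}
There is an exact sequence
\begin{equation}\label{eq-sequence}
0\longrightarrow p_2^*A\longrightarrow E\stackrel{j}{\longrightarrow}p_1^*A^*,
\end{equation}
with $j$ surjective off $\I$. In particular, $E$ is torsion free of rank $2n-2$, and $c_1(E)=p_1^*\delta-p_2^*\delta$.
\item\label{item-drop}
There is a point $m\in U$ at which $E$ is locally free and $\wedge^{n-1}j$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{item-sequence}) Write $\cO$ for $\cO_{S\times M}$. The sequence $0\rightarrow\U_2\rightarrow\cO\rightarrow\cO_{\Z_2}\rightarrow 0$ induces an exact sequence
\begin{multline*}
\pi_*\SheafHom(\U_1,\cO)\longrightarrow\pi_*\SheafHom(\U_1,\cO_{\Z_2})\longrightarrow E\\
\stackrel{j}{\longrightarrow}\SheafExt^1_\pi(\U_1,\cO)\longrightarrow\SheafExt^1_\pi(\U_1,\cO_{\Z_2}).
\end{multline*}
The space $\Z_2$ is finite and flat over $M$, hence Cohen--Macaulay. The subset $\Z_1\cap\Z_2$ lies over $\I$, so it has codimension two in $\Z_2$. Therefore, for $N=\cO_{\Z_2}$ as well as for $N=\cO$, we have $\SheafExt^i(\cO_{\Z_1},N)=0$ for $i\leq 1$, and so $\SheafHom(\U_1,N)=N$. The first arrow is thus the unit $\cO_M\rightarrow p_2^*\cO^{[n]}$, and $\ker(j)\cong p_2^*A$.

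Since $H^1(S,\cO_S)=0$, the sheaves $R^i\pi_*\U_1$ for $i=0,1,2$ are $0$, $p_1^*A$ and $\cO_M$. They are locally free and the canonical bundle of $S$ is trivial, so relative duality \cite{RRV} gives
\[
\SheafExt^1_\pi(\U_1,\cO)\cong(R^1\pi_*\U_1)^*=p_1^*A^*.
\]
Off $\I$, the last term of the long sequence is $R^1\pi_*\cO_{\Z_2}=0$.

(\ref{item-drop}) As $n\geq 2$, we can choose $m=(Z_1,Z_2)\in U$ with $Z_1\neq Z_2$ and $Z_1\cap Z_2\neq\emptyset$. A homomorphism between $I_{Z_1}$ and $I_{Z_2}$, in either direction, is multiplication by a constant, and so is zero. By Serre duality,
\[
\Hom(I_{Z_1},I_{Z_2})=\Ext^2(I_{Z_1},I_{Z_2})=\Ext^2(I_{Z_1},\cO_S)=0.
\]
Base change for relative extension sheaves \cite{BPS} now shows that $E$ is locally free at $m$, and that the fiber of $j$ at $m$ is the map $j_m$ in the exact sequence
\[
\Hom(I_{Z_1},\cO_S)\rightarrow\Hom(I_{Z_1},\cO_{Z_2})\rightarrow
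\Ext^1(I_{Z_1},I_{Z_2})\stackrel{j_m}{\longrightarrow}\Ext^1(I_{Z_1},\cO_S).
\]
The first space is one-dimensional. The second has dimension $n+|Z_1\cap Z_2|\geq n+1$, because $I_{Z_1}$ needs two generators at each point of $Z_1$. Hence $\dim\ker(j_m)\geq n$, and $\rank(j_m)\leq n-2$.
\end{proof}

\section{Subsheaves of $E$ and curves on $S$}
\label{sec-theorem}

Let $G$ be a coherent sheaf on $M$. By (\ref{eq-H2}), the K\"unneth formula and the Lefschetz theorem on $(1,1)$-classes, there are unique integers $a_1,a_2$ and line bundles $L_1,L_2$ on $S$ with
\begin{equation}\label{eq-c1}
c_1(G)=\sum_{i=1}^2p_i^*\bigl(a_i\delta-\theta(c_1(L_i))\bigr).
\end{equation}
Set
\[
\lambda(G):=c_1(L_1)+c_1(L_2)\in H^2(S,\ZZ).
\]
This class is additive in short exact sequences. Denote the subsheaf $p_2^*A$ of $E$ by $K$.

\begin{prop}\label{prop-subsheaves}
Let $F\subset E$ be a coherent subsheaf with $0<\rank(F)<2n-2$. Then either $F$ is a rank $n-1$ subsheaf of $K$, or $\lambda(F)$ is the class of a non-zero effective divisor on $S$.
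\end{prop}

We postpone the proof to Section \ref{sec-proposition} and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Consider any K\"ahler class on $M$. The degree $d_i$ of $p_i^*\delta$ is positive, since $2\delta=[D]$. A rank $n-1$ subsheaf $F$ of $K$ therefore satisfies
\begin{equation}\label{eq-K}
\mu(F)\leq\mu(K)=\frac{-d_2}{n-1}<\frac{d_1-d_2}{2n-2}=\mu(E).
\end{equation}

(\ref{item-every}) If $S$ has no curves, Proposition \ref{prop-subsheaves} leaves no other subsheaves to check.

(\ref{item-some}) For a sheaf $G$ as in (\ref{eq-c1}) put $\gamma(G):=(a_1+a_2)\delta-\theta(\lambda(G))$. If $\omega$ is a K\"ahler class on $X$, then (\ref{eq-fujiki}) gives
\[
\deg_{\omega\boxplus\omega}(G)
=\binom{4n-1}{2n}\int_X\omega^{2n}\int_X\gamma(G)\,\omega^{2n-1}
=c_\omega\,q(\omega,\gamma(G)),
\]
where $c_\omega>0$ does not depend on $G$. Since $\gamma(E)=0$, the degree of $E$ is zero.

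Choose $\alpha$, $\kappa$ and $\epsilon$ as in Lemma \ref{lem-kahler}. On a compact K\"ahler manifold, the degrees of the subsheaves of a fixed torsion free sheaf are bounded above \cite[Ch. V, Sec. 7]{kobayashi}. So there is a number $b>0$ with $q(\kappa,\gamma(F))\leq b$ for all $F\subset E$. Take $t>b/\epsilon$, and let $\omega$ be the K\"ahler class $\kappa+t\theta(\alpha)$. If $\lambda(F)$ is the class of a non-zero effective divisor, then
\[
q(\omega,\gamma(F))=q(\kappa,\gamma(F))-t\,\alpha\cdot\lambda(F)\leq b-t\epsilon<0,
\]
so $\mu(F)<0=\mu(E)$. The other subsheaves in Proposition \ref{prop-subsheaves} are covered by (\ref{eq-K}).
\end{proof}

\section{Proof of Proposition \ref{prop-subsheaves}}
\label{sec-proposition}

Recall that a torsion free sheaf $G$ of rank $r$ has determinant $\det G=(\wedge^rG)^{**}$. A homomorphism from $G$ to a vector bundle $B$ thus induces a homomorphism $\det G\rightarrow\wedge^rB$.

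\begin{lem}\label{lem-plucker}
Let $B$ be $p_2^*A$ or $p_1^*A^*$, and let $G\subset B$ be a coherent subsheaf of rank $r>0$. Then one of the following holds.
\begin{enumerate}
\item\label{item-curve}
$\lambda(G)$ is the class of a non-zero effective divisor on $S$.
\item\label{item-constant}
$\lambda(G)=0$, $r=n-1$, and $\det G\rightarrow\det B$ vanishes nowhere on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho:\widetilde U\rightarrow U$ be the covering obtained by ordering the points of both subschemes. Then $\widetilde U$ is an open subset of $S^n\times S^n$ whose complement has codimension two. An ordering of a reduced subscheme $Z$ identifies $H^0(\cO_Z)$ with $\CC^n$. Hence $\rho^*B=V\otimes\cO_{\widetilde U}$, where $V$ is the irreducible $\fS_n$-representation $\CC^n/\CC(1,\dots,1)$ or its dual. A change of ordering changes this trivialization by the action of $\fS_n$ on $V$.

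Let $L_1,L_2$ be as in (\ref{eq-c1}), and set $L:=L_1^{\boxtimes n}\boxtimes L_2^{\boxtimes n}$. Line bundles on $M$ are determined by their first Chern classes. The line bundle with class $\theta(c_1(L_i))$ is obtained by descending $L_i^{\boxtimes n}$ to $S^{(n)}$ and pulling back to $X$. The one with class $\delta$ is $\det A^*$, which becomes trivial when the points are ordered. Therefore $\rho^*(\det G)^{-1}\cong L|_{\widetilde U}$. The pullback of $\det G\rightarrow\wedge^rB$ extends, by Hartogs' theorem, to a non-zero section
\[
s\in\wedge^rV\otimes H^0(S^{2n},L)
=\wedge^rV\otimes H^0(S,L_1)^{\otimes n}\otimes H^0(S,L_2)^{\otimes n}.
\]
It follows that $L_i\cong\cO_S(C_i)$ for divisors $C_i\geq 0$. If $C_1+C_2\neq 0$, we are in case (\ref{item-curve}).

Otherwise $\lambda(G)=0$ and $L$ is trivial, so $s$ is a non-zero constant. In particular, $\det G\rightarrow\wedge^rB$ vanishes nowhere on $U$. Choose a point of $U$ at which $G$ is a subbundle of $B$. All orderings identify the fiber of $G$ at that point with the same subspace of $V$, namely the one with Pl\"ucker vector $s$. This subspace is thus $\fS_n$-invariant, so it equals $V$, and $r=n-1$.
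\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-subsheaves}]
Assume that $\lambda(F)$ is not the class of a non-zero effective divisor. We have
\[
\lambda(F)=\lambda(F\cap K)+\lambda(j(F)).
\]
By Lemma \ref{lem-plucker}, each of the sheaves $F\cap K$ and $j(F)$ is then either zero or as in case (\ref{item-constant}). Since $0<\rank(F)<2n-2$, exactly one of them is zero, and $\rank(F)=n-1$.

Suppose that $F\cap K=0$. Then $F\cong j(F)$, so the homomorphism $\det F\rightarrow\det p_1^*A^*$ vanishes nowhere on $U$. But near the point $m\in U$ of Proposition \ref{prop-sequence} (\ref{item-drop}) it factors as
\[
\det F\longrightarrow\wedge^{n-1}E\xrightarrow{\ \wedge^{n-1}j\ }\det p_1^*A^*,
\]
and so it vanishes at $m$. This contradiction shows that $j(F)=0$, that is, $F\subset K$.
\end{proof}

\end{document}
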